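# The sharp survival threshold of the host–symbiont contact process on a percolation cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi, Lanchier and Zucca introduced a contact process on the supercritical percolation cluster of $\mathbb Z^d$ in which each site holds up to $N$ symbionts. Its critical birth rate is known to tend to $1$ as $N\to\infty$. We find the first-order correction, with its exact constant, for all $d\ge2$ and $p>p_c$. It has order $1/N$ for $d\ge3$ and $(\log N)/N$ for $d=2$. We also treat the variant of Bertacchi and Zucca in which offspring sent to closed sites are lost. There the correction has order $(\log N)^{-2/d}$, and we again find the constant.

## 1. Models and results

Consider site percolation on $\mathbb Z^d$, $d\ge2$, with parameter $p>p_c$, law $\mathbb P$ and infinite cluster $\mathcal C$. Open sites are called *hosts*, and $\deg X$ is the number of hosts adjacent to $X$. Each host carries $N$ *slots*. Slots $x,y,z$ always lie over hosts $X,Y,Z$.

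Let $\alpha\ge0$ and $\beta>0$. Define a matrix $B$ on hosts by $B(X,X)=\alpha$ and, for adjacent hosts $X\sim Y$,
$$B(X,Y)=\beta/\deg X\quad\text{(Model I)},\qquad B(X,Y)=\beta/(2d)\quad\text{(Model II)}.$$
All other entries are zero. Put death marks at rate $1$ on each slot, and arrows $x\to y$ at rate $B(X,Y)/N$ for $x\ne y$. Let $\xi_t^A$ be the resulting contact process started from $A$, and let $\eta_t^A$ be the process with reversed arrows. We write $\mathbf P,\mathbf E$ for their law in a fixed environment. The two processes are dual: $\mathbf P(y\in\xi^x_t)=\mathbf P(x\in\eta^y_t)$.

Model I is the model of [BLZ]. The generator displayed there is that of $\eta$, while the verbal description is that of $\xi$. Our results cover both. Model II is the model of [BZ, Corollary 1.4].

We use strong forms of both phases.

* **Survival** means $\limsup_{t\to\infty}\mathbf P(y\in\xi_t^x)>0$ for all slots $x,y$ over $\mathcal C$. Then both $\xi$ and $\eta$ survive locally and have nontrivial upper invariant measures.
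* **Extinction** means that both $\xi$ and $\eta$ die out almost surely from every finite set. By duality, both upper invariant measures are then trivial.

### Previous results

Theorem 1 of [BLZ] gives extinction in Model I when $\alpha+\beta\le1$. For large $N$ it gives a nontrivial invariant measure if $\alpha+\beta/d>1$, or if $\alpha+\beta>1$ and $p$ is close to $1$.

The best result I know of is due to Bertacchi and Zucca [BZ, Theorem 1.3 and Corollary 1.4]. For every $p>p_c$ and fixed $\alpha+\beta>1$, Model II survives locally when $N$ is large. The same then holds for Model I, which dominates Model II. Thus the critical curve converges to the line $\alpha+\beta=1$. Neither paper gives a rate.

For the long-range contact process on the full lattice, the order of the analogous correction was found by Bramson, Durrett and Swindle [BDS], and the constant by Durrett and Perkins [DP]. See also [HS] for $d>4$. These results concern translation invariant systems.

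### New results

Let $S$ be the transition matrix of simple random walk on $\mathcal C$, and let $G=\sum_{n\ge0}S^n$. Let $\sigma^2I$ be the covariance per step of its Brownian limit. Put
$$m_j=\mathbb E[(\deg 0)^j;\,0\in\mathcal C],\qquad \langle F\rangle=m_1^{-1}\,\mathbb E[F\deg 0;\,0\in\mathcal C].$$

Fix $b\in(0,1]$. Call $\gamma_N$ a *sharp threshold* if the following holds for all sequences $\alpha_N\ge0$ and $\beta_N\to b$.

* If $\liminf(\alpha_N+\beta_N-1)/\gamma_N>1$, then for all large $N$ survival holds $\mathbb P$-a.s.
* If $\limsup(\alpha_N+\beta_N-1)/\gamma_N<1$, then for all large $N$ extinction holds $\mathbb P$-a.s.

**Theorem 1.** *For every $p\in(p_c,1]$, Model I has the sharp threshold*
$$\gamma_N=\Big(\frac{\langle G(0,0)\rangle}{b}-1\Big)\frac1N\quad(d\ge3),\qquad \gamma_N=\frac{m_2}{2\pi\sigma^2m_1^2\,b}\,\frac{\log N}{N}\quad(d=2).$$

**Theorem 2.** *Let $\mu$ be the lowest Dirichlet eigenvalue of $-\frac1{2d}\Delta$ on the ball of unit volume in $\mathbb R^d$. For every $p\in(p_c,1)$, Model II has the sharp threshold*
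$$\gamma_N=b\,\mu\Big(\frac{\log(1/p)}{d\log N}\Big)^{2/d}.$$

In particular, fix $\alpha\in[0,1)$ and take $b=1-\alpha$. The critical values of $\beta$ for global survival, local survival and a nontrivial invariant measure all satisfy
$$\beta_c(N)=1-\alpha+(1+o(1))\gamma_N .$$

The case $p=1$ of Theorem 1 is the analogue of [DP]. As in [BDS, DP], the correction comes from collisions between close relatives. For $p<1$ the collision rate is a random field, which we homogenize in Section 3. We must also control rare favourable regions. They do not move the threshold in Model I, but they determine it in Model II. Section 4 uses the block method of [BD] and a multiscale scheme modelled on [K].

## 2. Preliminaries

The processes are monotone in $\alpha$ and $\beta$. It therefore suffices to treat
$$\varepsilon:=\alpha+\beta-1=\theta\gamma,\qquad \gamma=\gamma_N,\qquad\beta=\beta_N\to b,$$
and to prove survival for each fixed $\theta>1$ and extinction for each fixed $\theta\in(0,1)$.

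Throughout, $N$ is large, so $\varepsilon\le1$ and $b/2\le\beta\le2$. Constants $c,C$ do not depend on $N$. A quantity is *negligible* if it is $O(N^{-A})$ for every $A$. Distances are in the sup norm, and $\Lambda(X,r)$ is the cube of radius $r$ about $X$. A host *reaches distance $r$* if an open path joins it to a site at distance $r$.

### Results used

Let $\mathsf p_t=e^{t(S-I)}$. Facts F1–F3 are stated in [S, §§1.2–1.3] for a class of models that includes supercritical Bernoulli site percolation. They go back to work of Barlow, Sidoravicius–Sznitman, Berger–Biskup, Mathieu–Piatnitski, Barlow–Hambly and Antal–Pisztora.

**F1** [S, Theorem 1.15]. There are random times $t_0(X)$, whose tails decay faster than any power uniformly in $X$, such that for $X,Y\in\mathcal C$,
$$\mathsf p_t(X,Y)\le Ct^{-d/2}e^{-c|X-Y|^2/t}\qquad\text{if } t\ge t_0(X)\vee|X-Y|_1.$$

**F2.** Almost surely on $\{0\in\mathcal C\}$, the diffusively rescaled walk converges to Brownian motion with covariance $\sigma^2I$, where $\sigma>0$. With $\varphi$ the $N(0,\sigma^2I)$ density,
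$$\sup_{Y\in\mathcal C}\big|t^{d/2}\mathsf p_t(0,Y)/\deg Y-m_1^{-1}\varphi(Y/\sqrt t)\big|\to0 .$$

**F3.** The probability that $0$ reaches distance $r$ but is not in $\mathcal C$ decays faster than any power of $r$. With probability tending to $1$, any two sites of $\mathcal C\cap\Lambda(0,r)$ are joined by an open path of length at most $Cr$.

**F4** [DFGW]. Under $\langle\cdot\rangle$, the environment seen from the walk is stationary and ergodic.

**F5** (Carne–Varopoulos [C]). $S^n(X,Y)\le2\sqrt{2d}\,e^{-|X-Y|^2/2n}$. By a union bound and the Poisson tail, a walk of rate at most $2$ therefore leaves $\Lambda(X,\ell)$ by time $s\ge1$ with probability at most $Cs\ell^de^{-c\ell^2/s}+e^{-cs}$.

**F6** [LSS]. Given $k$ and $\rho<1$, there is $h>0$ with the following property. Events of probability at least $1-h$, with a dependency graph of degree at most $k$, dominate independent events of probability $\rho$.

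**F7** [DV]. If $R_n$ is the number of sites visited by $n$ steps of simple random walk on $\mathbb Z^d$, and $\nu>0$, then
$$-\log E e^{-\nu R_n}\sim\min_{v>0}\{\nu v+n\mu v^{-2/d}\}.$$
By Poisson concentration, the same holds for the rate one walk at time $n$.

### First-moment bounds

Let $\mathcal L=B-(1+\varepsilon)I$ and $P_t=e^{t\mathcal L}$, and let $W$ be the corresponding walk. In Model I it is the rate $\beta$ simple random walk on the cluster. In Model II it is the rate $\beta$ walk on $\mathbb Z^d$ killed at closed sites.

We identify a set of sites with the set of slots over it. Let $\xi^{A,\Lambda}$ be the process using only slots over $\Lambda$, and put $M_t(X,Z)=\mathbf E|\xi^x_t\cap\{Z\}|$. Additivity and the Markov property give $M_{s+t}\le M_sM_t$, and likewise for restricted processes. Bounding occupation by the number of infection paths gives
$$M_t\le e^{\varepsilon t}P_t,\qquad \mathbf E|\xi_t^x\setminus\xi_t^{x,\Lambda}|\le e^{\varepsilon t}\,\mathbf P_X(W\text{ leaves }\Lambda\text{ by time }t).\tag{1}$$

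## 3. Homogenization of the mean in Model I

In this section all hosts lie in $\mathcal C$.

**Proposition 3.** *Let $t=t_N$ satisfy $\gamma t=O(1)$ and $\log t/\log N\to a\in(0,1]$. Put $\gamma'=\gamma$ if $d\ge3$, and $\gamma'=a\gamma$ if $d=2$. Then, uniformly over $f(Z)=e^{i\zeta\cdot Z}$ with $\zeta\in\mathbb R^d$,*
$$\big\langle\,|M_tf(0)-e^{(\varepsilon-\gamma')t}P_tf(0)|\,\big\rangle=o(\gamma t).$$

**Proof.** Set
$$k(r)=(1+r)^{-d/2},\qquad H(X)=\sup_{r,Y}\mathsf p_r(X,Y)/k(r)\ge1.$$
By F1 and F5, $H(0)$ has all moments. In particular $\langle G(0,0)\rangle<\infty$ for $d\ge3$.

The matrices $I,S,B,B^2$ are entrywise at most $CP_1$, and $S\le e\,\mathsf p_1$. In particular $H(Y)\le CH(X)$ for $Y\sim X$. With $\chi(X,Y)=1\{X=Y\text{ or }X\sim Y\}$, we have
$$\mathbf E_X\,\chi(W_r,Z)\le CH(X)k(r)\quad\text{for every }Z.\tag{2}$$
Direct integration gives
$$I_0:=\frac1N\int_0^{t+1}k\le C\gamma,\qquad \delta_N:=\frac1N\int_0^t\sqrt{\frac{1+r}t}\,k(r)\,dr=o(\gamma),$$
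$$I_1:=\frac1N\int_0^trk(r)\,dr\le t\delta_N=o(1).$$

*Step 1: correlation equations.* For a nonempty finite set $F$ of slots, let
$$U_s(F)=\mathbf E\sum_{z\in\bigcap_{x\in F}\xi_s^x}f(Z)=\sum_zf(Z)\,\mathbf P(F\subset\eta^z_s).$$
The sum converges absolutely by (1). The generator of $\eta$ gives
$$\partial_sU(F)=-|F|U(F)+\sum_{x\in F}\sum_{y\ne x}\frac{B(X,Y)}N\big[U((F\setminus x)\cup y)-U(F\cup y)\big].$$
By symmetry, $U_s(F)$ depends only on the hosts of $F$, counted with multiplicity. For $|F|=1,2,3$ write it as $u_s(X)$, $v_s(X,Y)$, $w_s(X,Y,Z)$. Then $u_s=M_sf$ and $v_0=w_0=0$.

A bar denotes the case $f\equiv1$, so $|v|\le\bar v$ and $|w|\le\bar w$. Also $|u_s|\le C$ for $s\le t+1$. The first two equations are
$$\partial_su(X)=(\mathcal L+\varepsilon)u(X)-\frac\alpha Nu(X)-\sum_YB(X,Y)v(X,Y)+\frac\alpha Nv(X,X),\tag{3}$$
$$\partial_sv=(\mathcal L_X+\mathcal L_Y+2\varepsilon)v+\frac1N\big[B(X,Y)u(Y)+B(Y,X)u(X)\big]-\rho.\tag{4}$$
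Here $\rho\ge0$ when $f\equiv1$. In general $|\rho(X,Y)|$ is at most
$$\frac CN\bar v(X,Y)+\frac CN\chi(X,Y)\big[\bar v(X,X)+\bar v(Y,Y)\big]+\sum_Z\big[B(X,Z)+B(Y,Z)\big]\bar w(X,Y,Z).\tag{5}$$

Let $W^1,W^2,W^3$ be independent walks from $X_1,X_2,X_3$. Drop the negative terms in the equations for $\bar v$ and $\bar w$ and apply Duhamel's formula. For $s\le t+1$ this gives
$$\bar v_s(X_1,X_2)\le\frac CN\int_0^s\mathbf E\chi(W^1_r,W^2_r)\,dr\le C\gamma H(X_1),\tag{6}$$
$$\bar w_s(X_1,X_2,X_3)\le\frac C{N^2}\sum_{(i,j,l)}\iint_{0\le r\le r'\le s}\mathbf E\big[\chi(W^i_r,W^j_r)\chi(W^j_{r'},W^l_{r'})\big]dr\,dr',\tag{7}$$
where the sum is over the permutations of $(1,2,3)$.

*Step 2: the term $\rho$ can be discarded.* Let $W^1,W^2$ start from $0,Y$. We claim that, uniformly in $s\le t$,
$$\Big\langle\sum_YB(0,Y)\int_0^s\mathbf E|\rho_{s-q}(W^1_q,W^2_q)|\,dq\Big\rangle=o(\gamma).\tag{8}$$
Put $H^*_q=H(0)\cdot(P_{q+1}H)(0)$. By F4 and Cauchy–Schwarz, $\langle H_q^*\rangle\le C$.

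By (2) and (6), the first term of (5) contributes at most $CN^{-2}\int_0^t\int_q^tk(r)\,dr\,dq=CI_1/N$. The second contributes at most $C\gamma N^{-1}\int_0^t\langle H_q^*\rangle k(q)\,dq\le C\gamma^2$.

In the third term, a walk $W^3$ starts at time $q$ at or next to $W^1_q$. (The case of $W^2_q$ is the same.) By (7), we must bound
$$\mathbf E[\chi(W^i_r,W^j_r)\chi(W^j_{r'},W^l_{r'})],\qquad q\le r\le r'\le t.$$
Condition on $W^1_{[0,q]}$ and $W^3_q$. The three walks are then independent.

* If $j\ne2$, condition also on $W^j$ and apply (2) to each of the other two walks. The walk $W^2$ has run since time $0$, and the other since time $q$.
* If $j=2$, apply (2) first to $W^l$, given the other two walks. Then apply it to $W^2$, given $W^i$.

In every case the expectation is at most
$$CH_q^*\,[k(r-q)k(r')+k(r)k(r'-q)].$$
Integrating over $q,r,r'$ bounds the third contribution by $CI_0I_1=o(\gamma)$. This proves (8).

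Now solve (4) by Duhamel's formula and substitute in (3). Since $B$ commutes with $P_r$, we obtain
$$\partial_su_s(X)=\Big(\mathcal L+\varepsilon-\frac\alpha N\Big)u_s(X)-\frac1N\int_0^se^{2\varepsilon r}\sum_Z\Gamma_r(X,Z)u_{s-r}(Z)\,dr+E_s(X),\tag{9}$$
where $\langle|E_s(0)|\rangle=o(\gamma)$ and
$$\Gamma_r(X,Z)=(BP_r)(X,Z)^2+P_r(X,Z)\,(B^2P_r)(X,Z)\le CH(X)k(r)P_{r+1}(X,Z).\tag{10}$$

*Step 3: removing the memory from (9).* A translation multiplies $f$ by a constant of modulus one. Hence $|u_s|$ and the moduli of all error terms are stationary fields, and $P_r$ preserves their $\langle\cdot\rangle$-means.

Let $0\le r\le s\le t+1$. By (3) and (6), $\langle|u_s(0)-P_ru_{s-r}(0)|\rangle\le C\gamma r$. Put $n(s)=\langle|u_s(0)|^2\rangle\le C$. Expanding the square gives
$$D(s,r):=\Big\langle\sum_ZP_r(0,Z)|u_{s-r}(Z)-u_s(0)|^2\Big\rangle\le n(s-r)-n(s)+C\gamma r.$$
The $n$-terms telescope on integration, so $\int_r^{t+1}D(s,r)\,ds\le Cr$.

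By (10), Cauchy–Schwarz and $P_1(0,0)\ge c$,
$$\Big\langle\sum_Z\Gamma_r(0,Z)|u_{s-r}(Z)-u_s(0)|\Big\rangle\le Ck(r)\big[D(s+1,r+1)+D(s+1,1)\big]^{1/2}.$$
The integral of the right side over $s\in[r,t]$ is at most $Ck(r)\sqrt{t(1+r)}$.

So replacing $u_{s-r}(Z)$ by $u_s(X)$ in (9) creates an error whose mean, integrated over $s\le t$, is at most $Ct\delta_N$. Replacing $e^{2\varepsilon r}$ by $1$ and extending the $r$-integral to $[0,t]$ each cost at most $CI_1\le Ct\delta_N$. Therefore
$$\partial_su=(\mathcal L+\varepsilon-V)u+E'_s,\qquad V(X)=\frac1N\Big[\alpha+\int_0^t\sum_Z\Gamma_r(X,Z)\,dr\Big],$$
with $\int_0^t\langle|E_s'(0)|\rangle\,ds=o(\gamma t)$. Since $V\ge0$, the Feynman–Kac formula gives
$$\Big\langle\Big|u_t(0)-e^{\varepsilon t}\,\mathbf E_0\big[e^{-\int_0^tV(W_s)ds}f(W_t)\big]\Big|\Big\rangle=o(\gamma t).$$
It remains to prove
$$\Big\langle\mathbf E_0\Big|\frac1t\int_0^tV(W_s)\,ds-\gamma'\Big|\Big\rangle=o(\gamma).\tag{11}$$

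*Step 4: proof of (11) for $d\ge3$.* By (10) and dominated convergence, $NV(0)$ converges in $L^1$ to
$$V_*=\alpha+\int_0^\infty\sum_Z\Gamma_r(0,Z)\,dr,$$
evaluated at $(\alpha,\beta)=(1-b,b)$. We use these parameters in the following computation.

For translation covariant kernels $A_1,A_2\ge0$ that are reversible with respect to $\deg$, translation invariance gives $\langle\sum_ZA_1(0,Z)A_2(0,Z)\rangle=\langle(A_1A_2)(0,0)\rangle$. Hence
$$\langle V_*\rangle=\alpha+2\int_0^\infty\langle(B^2P_{2r})(0,0)\rangle\,dr=\sum_{n\ge1}\langle B^n(0,0)\rangle=\frac{\langle G(0,0)\rangle}b-1=N\gamma.$$
Now (11) follows from F4 and the $L^1$ ergodic theorem.

*Step 5: proof of (11) for $d=2$.* By reversibility,
$$\frac{(B^jP_r)(0,Z)}{\deg Z}=\sum_YB^j(Z,Y)\frac{P_r(0,Y)}{\deg Y}.$$
So F2 gives, for $j=0,1,2$ and uniformly in $Z\in\mathcal C$, as $r,N\to\infty$,
$$\beta r\,(B^jP_r)(0,Z)=\deg Z\,\big[m_1^{-1}\varphi(Z/\sqrt{\beta r})+o(1)\big].$$
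Sum $r\Gamma_r(0,Z)$ over $|Z|\le R\sqrt r$ using the spatial ergodic theorem. Bound the rest by (10) and F2, and let $R\to\infty$. Almost surely,
$$r\sum_Z\Gamma_r(0,Z)\to\frac{2m_2}{bm_1^2}\int\varphi^2=\frac{m_2}{2\pi\sigma^2m_1^2b}.$$
The left side is at most $CH(0)$, so the convergence also holds in $L^1$. Integrating in $r$ shows that $NV(0)/\log t$ has the same limit in $L^1$. Thus $V(0)/\gamma\to a$ in $L^1$, and (11) follows by stationarity. ∎

## 4. Criteria for survival and extinction

This section applies to both models. We run the process on all hosts, including those in finite clusters, so that our conditions are local in the environment.

### Survival

Fix $R\ge3$. For each $N$, let $L\in\mathbb N$ and $T>0$ be given, and put
$$\Delta_i=Li+\{0,\dots,L-1\}^d,\qquad\Lambda_i=\Lambda(Li,RL),\qquad i\in\mathbb Z^d.$$
Suppose some nonempty sets of slots over $\Delta_i$ are declared *$i$-seeds*. The rule must be translation covariant and use only the environment in $\Lambda(Li,2RL)$. Call $i$ *$h$-good* if an $i$-seed exists and every $i$-seed $A$ satisfies
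$$\mathbf P\big(\xi_T^{A,\Lambda_i}\text{ contains a $j$-seed for every }j\sim i\big)\ge1-h.\tag{12}$$

**Lemma 4.** *If $\mathbb P(0\text{ is $h$-good})\to1$ for every $h>0$, then for all large $N$ survival holds a.s.*

**Proof.** Fix $h$ small in terms of $R$ and $d$. Goodness has a range of dependence bounded in terms of $R$. By F6, for large $N$ there is a.s. a bi-infinite self-avoiding path $(i_a)_{a\in\mathbb Z}$ of $h$-good indices.

Start $\xi$ from an $i_0$-seed. At time $nT$, choose an $i_a$-seed inside $\xi_{nT}$ for each $a$ that has one. Given the past, the corresponding events (12) for the next time interval have a dependency graph of degree bounded in terms of $R$ and $d$.

By F6, the seeded pairs $(a,n)$ dominate the cluster of the origin in oriented site percolation of density close to $1$. That cluster contains $(0,2n)$ with probability bounded below [D]. Hence $\limsup_t\mathbf P(y\in\xi_t^x)>0$ for some $x,y$. These slots lie over $\mathcal C$, since the process dies out on finite clusters. Connectivity and the Markov property extend the conclusion to all pairs over $\mathcal C$. ∎

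### Extinction

Let $\tau(X,\ell)$ be the mean extinction time of the process restricted to $\Lambda(X,\ell)$, started fully occupied. Let $q(X,\ell)$ be the probability that $\xi$, started from all slots over $X$, ever leaves $\Lambda(X,\ell)$. Both depend only on the environment in $\Lambda(X,\ell+1)$.

A Poisson variable of mean $\ell/10$ exceeds $\ell$ with probability at most $e^{-\ell}$. Counting infection paths that exit by time $\ell/20$ therefore gives
$$q(X,\ell)\le N\,\mathbf E\big|\xi^{x,\Lambda(X,\ell)}_{\ell/20}\big|+Ne^{-\ell/2}.\tag{13}$$

**Lemma 5.** *There is $C_1=C_1(d)$ such that the following holds. Let $J\ge0$, $L\ge100(J+1)\ell$, $\bar\tau\ge1$ and $C_1NL^d\bar\tau\bar q\le1$. Let $D$ be a union of at most $J$ cubes of radius $2\ell+2$. Suppose $\tau(Y,\ell)\le\bar\tau$ and $q(Y,\ell)\le\bar q$ for all $Y\in\Lambda(X,L)\setminus D$. Then*
$$\tau(X,L)\le CL^d\,\bar\tau\, e^{CNJ\ell^d},\qquad q(X,L)\le CNL^d\,\tau(X,L)\,e^{-cL/((J+1)\ell)}.$$

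**Proof.** In one unit of time, with probability at least $e^{-CNJ\ell^d}$, every slot over $D$ receives a death mark and no arrow. After that, only hosts outside $D$ are infected.

The infection from one such host lasts a further time $t'=4(3L)^d\bar\tau$ with probability at most $\bar q+\bar\tau/t'$. By a union bound, all these infections have died by then with probability at least $1/2$. Repeating this trial gives the first bound.

For the second bound, start from a slot over $Y\in\Lambda(X,L)\setminus D$ and restrict the process to $\Lambda(Y,\ell)$. An *exit arrow* is an arrow from an occupied slot to the outside of this cube. There is one with probability at most $\bar q$. By the strong Markov property at the first one, their mean number is at most
$$\bar q\,\big(1+2N(3\ell)^d\bar\tau\big)\le\tfrac12.$$
Each exit arrow ends at distance $\ell+1$ from $Y$.

The radii of the spheres about $X$ that meet $D$ are covered by $J$ intervals of at most $9\ell$ integers each. So there is a sphere $\Sigma$ about $X$, of positive radius, whose $L/(4(J+1))$-neighbourhood lies in $\Lambda(X,L)\setminus D$.

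An infection path from $\Sigma$ to the outside of $\Lambda(X,L)$ contains a chain of $n=\lfloor L/(8(J+1)\ell)\rfloor$ exit arrows, each for the process restarted at the tip of the previous one. By the Markov property, the mean number of such chains from a given space-time point over $\Sigma$ is at most $2^{-n}$.

A path from $X$ first reaches $\Sigma$ along an arrow out of an occupied slot of the process restricted to $\Lambda(X,L)$. The mean number of these arrows is at most $2N(3L)^d\tau(X,L)$. Multiplying by $2^{-n}$ gives the second bound. ∎

We use Lemma 5 with the following observation. Suppose each site violates the bounds $\bar\tau,\bar q$ with probability at most $\pi_0$. If the violating sites of $\Lambda(X,L)$ cannot be covered as in the lemma, then $J+1$ of them are at mutual distance greater than $2\ell+2$. Violations at such sites are independent, so
$$\mathbb P(\text{no cover exists})\le\big((3L)^d\pi_0\big)^{J+1}.\tag{14}$$

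Let $\kappa=4(d+2)$, $L_0=N^\kappa$ and $L_{n+1}=L_n^\kappa$. Call $X$ *$n$-regular* if
$$\tau(X,L_n)\le\exp(L_n^{1/4})\quad\text{and}\quad q(X,L_n)\le\exp(-L_n^{1/2}).$$

**Lemma 6.** *If $N$ is large and $\mathbb P(0\text{ is not $0$-regular})\le L_0^{-2\kappa d}$, then extinction holds a.s.*

**Proof.** We show by induction that $\mathbb P(0\text{ is not $n$-regular})\le L_n^{-2\kappa d}$. Take $\ell=L_n$, $L=L_{n+1}$ and $J=2\kappa$. By (14), a cover exists except with probability $(3^dL^{-d})^{2\kappa+1}\le L^{-2\kappa d}$. When it exists, Lemma 5 and $N\le\ell$ give
$$\tau(0,L)\le\exp(\ell^{d+2})=\exp(L^{1/4}),$$
$$q(0,L)\le CNL^d\exp(L^{1/4}-cL^{1-1/\kappa})\le\exp(-L^{1/2}).$$
This completes the induction.

By Borel–Cantelli, a.s. for each $X$ and all large $n$, every site of $\Lambda(X,L_n+1)$ is $n$-regular. Thus $q(X,L_n)\to0$, and $\xi^x$ dies out.

By duality, $\mathbf P(\eta^x_t\neq\emptyset)$ is the probability that some $\xi$-path runs from time $0$ to $(x,t)$. Take $t=\exp(2L_n^{1/4})$. Such a path staying in $\Lambda(X,L_n)$ exists with probability at most $\exp(-L_n^{1/4})$.

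Any other such path visits a host $Y$ at distance $L_n+1$ from $X$, either at time $0$ or along an arrow, and later leaves $\Lambda(Y,L_n)$. This has probability at most $CNL_n^d(1+t)\exp(-L_n^{1/2})$. Both bounds tend to $0$, so $\eta^x$ dies out. ∎

## 5. Proof of Theorem 1

### Survival for $\theta>1$

Let $T=K/\gamma$, $L=\lceil\sqrt T\rceil$ and $m=\lceil T\sqrt{\log N}\rceil$. Call a host $X\in\Delta_i$ *fertile* if it reaches distance $L$ and
$$\mathbf E|\xi_T^{x,\Lambda_i}\cap\Delta_j|\ge5\quad\text{for all }j\sim i.$$
We first choose the constants $K$ and $R$ so that
$$\sup_X\mathbb P(X\in\mathcal C,\ X\text{ is not fertile})\to0.\tag{15}$$

Fix a smooth nonzero $\phi:\mathbb R^d\to[0,1]$ with compact support in $(0,1)^d$, and let $\phi_y(Z)=\phi(Z/L+y)$. For $X\in\Delta_i$ and $j\sim i$, we have $1_{\Delta_j}(X+Z)\ge\phi_y(Z)$ with $y=X/L-j\in[-2,2]^d$. Proposition 3 and Fourier inversion give
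$$\Big\langle\sup_y\big|M_T\phi_y(0)-e^{(\theta-1)K}P_T\phi_y(0)\big|\Big\rangle\to0.$$
By F2 and equicontinuity, $\liminf_N\inf_{y\in[-2,2]^d}P_T\phi_y(0)\ge c_0$ a.s., where $c_0>0$ does not depend on $K$.

Choose $K$ with $c_0e^{(\theta-1)K}\ge7$. Then use F2 to choose $R$ so that a.s.
$$\limsup_N e^{\theta K}\,\mathbf P_0\big(W\text{ leaves }\Lambda(0,(R-1)L)\text{ by time }T\big)<1.$$
Together with (1), this proves (15).

An *$i$-seed* is a set $A$ of $m$ slots over fertile hosts of $\Delta_i$ such that $\mathbf E|\xi_T^{A,\Lambda_i}\cap\Delta_j|\ge4m$ for all $j\sim i$. For a set $A$ over $\mathcal C$, define its *energy*
$$\mathcal E(A)=\sum_{x\ne y\in A}\bar v_T(X,Y),\qquad \bar v_T(X,Y)=\mathbf E|\xi^x_T\cap\xi_T^y|.$$
Additivity and Bonferroni's inequality give the following test.

> (∗) Any $m$ slots over fertile hosts of $\mathcal C\cap\Delta_i$ with energy at most $m$ form an $i$-seed.

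By F1, F3, (15) and the ergodic theorem, the following hold with probability tending to $1$:

* All fertile hosts of $\Lambda_0$ lie in $\mathcal C$.
* $t_0(X)\le N^{1/4}$ for all $X\in\mathcal C\cap\Lambda_0$.
* At most $o(L^d)$ hosts of $\mathcal C\cap\Lambda_0$ are not fertile, for a deterministic $o(\cdot)$.
* At least $cL^d$ hosts of $\Delta_0$ are fertile.

Fix such an environment. Let $\hat k(r)$ be the supremum of $P_r(X,Y)$ over $X\in\mathcal C\cap\Lambda_0$ and all $Y$. Then $\hat k(r)\le Cr^{-d/2}$ for $r\ge CN^{1/4}$. Recall that $T\asymp N/\log N$ if $d=2$, and $T\asymp N$ otherwise. In both cases
$$\int_0^{2T}r\,\hat k(r)\,dr=o(N),\qquad m\int_T^{2T}\hat k(r)\,dr=o(N).\tag{16}$$

*A seed exists.* By reversibility, the column sums of $P_r$ are at most $2d$. So (6) gives $\sum_Y\bar v_T(X,Y)\le CT/N$. A uniformly chosen set of $m$ slots over the fertile hosts of $\Delta_0$ therefore has mean energy at most $Cm^2T/(NL^d)=o(m)$. Now apply (∗).

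*Seeds reproduce.* Let $A$ be a $0$-seed, write $\xi_s=\xi_s^{A,\Lambda_0}$, and let $j\sim0$. We need three estimates, all uniform in $A$.

First, consider the martingale $\mathbf E[\,|\xi_T\cap\Delta_j|\mid\xi_s]$. By additivity and (1), its jumps are at most $e^{\theta K}$. It jumps at rate at most $3|\xi_s|$. Hence
$$\operatorname{Var}|\xi_T\cap\Delta_j|\le CmT=o(m^2).$$

Second, by (1), the mean number of slots of $\xi_T$ over non-fertile hosts is at most $Cm\,\hat k(T)\,o(L^d)=o(m)$.

Third, let $g_s=e^{2\varepsilon s}(P_s\otimes P_s)\bar v_T$. By (6), for $X\in\mathcal C\cap\Lambda_0$ and $s\le T$,
$$g_s(X,Y)\le\frac CN\int_s^{s+T}\hat k.$$
Apply the generator, and count suppressed births as if they succeeded. The terms from pairs already present cancel against the time derivative of $g_{T-s}$. Only parent–child pairs remain:
$$\frac d{ds}\,\mathbf E\sum_{x\ne y\in\xi_s}g_{T-s}(X,Y)\le2\,\mathbf E\sum_{x\in\xi_s}\sum_YB(X,Y)g_{T-s}(X,Y).$$
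Integrating and using (16),
$$\mathbf E\,\mathcal E(\xi_T)\le\frac{Cm^2}N\int_T^{2T}\hat k+\frac{Cm}N\int_0^{2T}r\,\hat k(r)\,dr=o(m).$$

By Chebyshev's and Markov's inequalities, the following hold with probability $1-o(1)$. The set $\xi_T$ has at least $3m$ slots over each $\Delta_j$, at most $m$ slots over non-fertile hosts, and energy at most $m$. By (∗), it then contains a $j$-seed for every $j\sim0$. Lemma 4 gives survival.

### Extinction for $\theta<1$

Choose $\delta>0$ and $\theta_1,\theta_2$ with $\theta<\theta_1<\theta_2<1-8\delta$. Put
$$s=N^{1-8\delta},\quad \ell_1=\lceil N^{1/2-3\delta}\rceil,\quad\ell_2=\lceil N^{1/2-2\delta}\rceil,\quad n=\lceil N^{6\delta}\rceil,\quad t=ns.$$
Then $\sqrt s\ll\ell_1\ll\ell_2\ll\sqrt t$, with ratios of order $N^\delta$, and $\gamma t\to0$.

Let $Q=e^{-\varepsilon s}M_s\le P_s$ and $\psi=1-Q1\ge0$. By Proposition 3 with $f\equiv1$, the ratio $\psi(0)/(\gamma s)$ converges in probability on $\{0\in\mathcal C\}$ to a constant that is at least $1-8\delta$.

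Let $D$ be the set of hosts $X$ that reach distance $\ell_1$ and satisfy
$$e^{-\varepsilon s}\,\mathbf E|\xi_s^{x,\Lambda(X,\ell_1)}|>1-\theta_2\gamma s.$$
By the convergence above and F3, $\mathbb P(0\in D)\to0$. The event $\{X\in D\}$ depends only on $\Lambda(X,\ell_1+1)$. By (1) and F5, $\psi\ge\theta_1\gamma s$ on $\mathcal C\setminus D$.

Fix a small $h>0$ and tile $\mathbb Z^d$ by cubes of side $\ell_2$. Split each cube into residue classes modulo $2\ell_1+3$, and apply Hoeffding's inequality in each class. Outside an event of negligible probability, $D$ has density at most $h$ in every tile meeting $\Lambda(0,N)$. We may also assume $t_0(0)\le\beta\ell_2^2$.

Suppose in addition that $0\in\mathcal C$. Sum F1 over the tiles, and use F5 for $|Z|_1>\beta r$. This gives
$$P_r(0,D)\le Ch+o(1)\qquad\text{for }\ell_2^2\le r\le t,$$
with $C$ independent of $h$. Since $\ell_2^2=o(t)$,
$$1-Q^n1(0)=\sum_{j<n}Q^j\psi(0)\ge\theta_1\gamma s\sum_{j<n}\big[Q^n1(0)-P_{js}(0,D)\big]\ge\theta_1\gamma t\,\big[Q^n1(0)-Ch-o(1)\big].$$
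As $\gamma t\to0$, it follows that $Q^n1(0)\le1-\theta_1\gamma t\,(1-Ch-o(1))$. For small $h$ we conclude that
$$M_t1(0)\le e^{\theta\gamma t}Q^n1(0)\le e^{-c\gamma t}.$$

By a union bound, outside an event of negligible probability this inequality holds at every site of $\mathcal C\cap\Lambda(0,L_0)$. Submultiplicativity then gives, for all slots $x$ over these sites and all $r\ge0$,
$$\mathbf E|\xi_r^{x,\Lambda(0,L_0)}|\le Ce^{-cr/N}.\tag{17}$$

By F3 we may also assume that no finite cluster meeting $\Lambda(0,L_0)$ has diameter above $2N$. Each such cluster is emptied in a unit of time with probability at least $\exp(-CN^{d+1})$. Hence
$$\tau(0,L_0)\le CL_0^d\big(N^2+\exp(CN^{d+1})\big)\le\exp(L_0^{1/4}).$$
If $0\notin\mathcal C$, then $q(0,L_0)=0$. Otherwise (13) and (17) give $q(0,L_0)\le\exp(-L_0^{1/2})$. So $0$ is $0$-regular outside an event of negligible probability, and Lemma 6 gives extinction. ∎

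## 6. Proof of Theorem 2

Put $\nu=\log(1/p)$ and $v_0=d\nu^{-1}\log N$, so that $\gamma=b\mu v_0^{-2/d}$.

As in the theory of random walk among obstacles [Sz], the relevant regions are fully open balls. Those of volume $v_0$ are about distance $N$ apart. A supercritical ball sustains the infection for time $\exp(N^{1+o(1)})$, which is enough to infect sites at distance $N^{1+o(1)}$. The proof makes this balance precise.

### Extinction for $\theta<1$

Choose $\delta\in(0,1)$ with $\theta(1+\delta)^{2/d}<1$. Let $v=(1+\delta)v_0$, and define $t$ by
$$\beta t=\frac{d\nu}{2\mu}\,v^{1+2/d}.$$
Then $t\le C(\log N)^2$ and $\varepsilon t\le d\nu v/2$. For $n=\beta t$, the minimum in F7 is attained at $v$ and equals $(1+d/2)\nu v$. Set $M_t1=0$ on closed sites. By (1) and F7,
$$\mathbb E[M_t1(0)]\le e^{-(1+o(1))\nu v}=N^{-(1+\delta)d+o(1)}.$$

Let $\ell=\lceil(\log N)^4\rceil$ and $Y\in\mathbb Z^d$. By Markov's inequality, $M_t1\le1/2$ throughout $\Lambda(Y,\ell)$, except with probability $N^{-(1+\delta)d+o(1)}$. In that case submultiplicativity gives $\mathbf E|\xi_r^{x,\Lambda(Y,\ell)}|\le N^C2^{-r/t}$ for all $r$ and all slots $x$ over the cube. With (13), this yields
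$$\tau(Y,\ell)\le N^{C'},\qquad q(Y,\ell)\le\exp(-(\log N)^{3/2}).$$

Let $L=\lceil N^{1+\delta/2}\rceil$. By (14), the cover required in Lemma 5 fails to exist with probability at most $N^{-(J+1)\delta d/2+o(1)}$. Take $J$ to be a large constant. Then, with probability at least $1-L_0^{-2\kappa d}$, Lemma 5 gives for every $X\in\Lambda(0,L_0)$
$$\tau(X,L)\le\exp(N^{1+o(1)}),\qquad q(X,L)\le\exp(-N^{1+\delta/2-o(1)}).$$
Apply Lemma 5 again, from scale $L$ to scale $L_0$, with $J=0$. We obtain
$$\tau(0,L_0)\le\exp(N^{1+o(1)}),\qquad q(0,L_0)\le\exp(-L_0/N^2).$$
So $0$ is $0$-regular, and Lemma 6 gives extinction.

### Survival for $\theta>1$

Choose $\delta\in(0,1)$ with $\theta(1-\delta)^{2/d}>1$. Put $L=\lceil N^{1-\delta/2}\rceil$ and $T=\exp(N^{1-\delta/4})$. Let $U$ be the set of lattice points in the centred Euclidean ball of volume $v=(1-\delta)v_0$.

*The process in one open ball.* Suppose $U$ is fully open, and restrict the process to $U$. Let $1+\lambda$ be the top eigenvalue of $B$ restricted to $U$. The Rayleigh quotients of rescaled smooth test functions give
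$$1\ge\varepsilon\ge\lambda\ge\varepsilon-(1+o(1))\beta\mu v^{-2/d}\ge c\gamma.$$
Let $\phi$ be the positive eigenvector with maximum $1$. By the eigenvalue equation, its values at adjacent sites have bounded ratio. Since $d\ge2$,
$$\phi_-:=\min_U\phi\ge e^{-Cv^{1/d}}=N^{-o(1)}.$$

Define the *weight* $\Phi(A)=\sum_{x\in A\cap U}\phi(X)$, and put $\Phi_*=\lambda\phi_-N/4=N^{1-o(1)}$. When $\Phi\le\Phi_*$, each host has at most $\lambda N/4$ occupied slots. The drift of $\Phi$ is then at least
$$[(1-\lambda/4)(1+\lambda)-1]\Phi\ge\lambda\Phi/2.$$
The sum of jump rates times squared jumps is at most $3\Phi$.

Set $z=\lambda/6$. Using $e^{-y}\le1-y+y^2$ for $|y|\le1$, we see that $e^{-z\Phi}$ has nonpositive drift on $\{\Phi\le\Phi_*\}$. Elsewhere its drift is at most $CN|U|e^{-z\Phi_*}$. Optional stopping gives two facts.

**(a)** Suppose initially $\Phi\ge w$, where $w\in\{\Phi_*/2,\Phi_*\}$. The probability that $\Phi\le w-\Phi_*/2$ at some time in $[0,T]$ is at most
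$$(1+CN|U|T)\,e^{-z\Phi_*/2}=o(1).$$

**(b)** From a single occupied slot, $\Phi$ reaches $\Phi_*$ within time $N^2$ with probability at least $1/N$. Indeed, it reaches $\Phi_*$ before $0$ with probability at least $1-e^{-z\phi_-}=N^{-o(1)}$. The mean time to leave $(0,\Phi_*)$ is at most $2(\Phi_*+1)/(\lambda\phi_-)\le N$, and Markov's inequality applies.

*The blocks.* A *pocket* in $\Delta_i$ is a fully open translate $X+U\subset\Delta_i$ whose centre reaches distance $\ell=\lceil N^{\delta/4}\rceil$. By Harris' inequality, a given translate is a pocket with probability at least $cp^{|U|}=N^{-(1-\delta)d-o(1)}$. Centres on a grid of spacing $3\ell$ give $cN^{(1-3\delta/4)d}$ independent trials. So a pocket exists with probability tending to $1$.

Let $U_i$ be the lexicographically first pocket in $\Delta_i$. An *$i$-seed* is a set of slots over $U_i$ of weight at least $\Phi_*/2$.

By F3, the following holds with probability tending to $1$. The pockets $U_0$ and $U_j$, $j\sim0$, exist and lie in $\mathcal C$, and every site of $U_0$ is joined to each $U_j$ by an open path of length at most $C_2L$. Take $R=C_2+3$, so that these paths lie in $\Lambda_0$.

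Run the process in $\Lambda_0$ from a $0$-seed. By (a) and monotonicity, $U_0$ stays infected throughout $[0,T]$ with probability $1-o(1)$.

Divide $[0,T]$ into intervals of length $2N^2$, and consider one at whose start $U_0$ is infected. The infection crosses a given edge in a unit of time with probability at least $c$. So by (b), the weight in $U_j$ reaches $\Phi_*$ during that interval with conditional probability at least $e^{-CL}/N$.

Since $Te^{-CL}/N^3\to\infty$, this happens before time $T$ with probability $1-o(1)$. By (a), the weight in $U_j$ is then still at least $\Phi_*/2$ at time $T$, with probability $1-o(1)$. Thus (12) holds for every $h>0$ once $N$ is large, and Lemma 4 gives survival. ∎
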